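\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\one}{{\bf 1}}
\newcommand{\pf}{{\em Proof}.\ }
\newcommand{\qed}{~\hfill$\Box$\medskip}
\newtheorem{theorem}{\indent\sc Theorem}
\newtheorem{lemma}{\indent\sc Lemma}
\newtheorem{corollary}[lemma]{\indent\sc Corollary}

\begin{document}

\title{Optimal estimates of tempered stable densities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the optimal upper bound, for all times, for the transition densities of symmetric jump processes with a $\gamma$-dimensional jump kernel and an arbitrary nonincreasing tempering function. The bound is given by the isotropic semigroup in the possibly fractional dimension $\gamma$. We also characterize the tempering functions for which it reduces to the estimate of P.~Sztonyk.
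\end{abstract}

\section{Introduction and main results}

Fix $d\in\{1,2,\dots\}$, $\alpha\in(0,2)$ and $\gamma\in[1,d]$, and let $\Sp$ be the unit sphere of $\R^d$. Consider a symmetric L\'evy process with L\'evy measure $\nu$ and exponent $\Phi(\xi)=\int(1-\cos\xi\cdot y)\,\nu(dy)$ such that
\begin{equation}\label{prod}
\nu(A)\le\int_0^\infty\!\!\int_{\Sp}\one_A(s\theta)\,\mu(d\theta)\,s^{-1-\alpha}q(s)\,ds,
\qquad \mu(B(\theta,r))\le Mr^{\gamma-1}
\end{equation}
for all $A\subset\R^d$, $\theta\in\Sp$, $r>0$, and
\begin{equation}\label{nondeg}
\Phi(\xi)\ge|\xi|^\alpha/M,\qquad|\xi|>1.
\end{equation}
The measure $\mu$ may be singular, and the nonincreasing function $q$ tempers the large jumps, as in \cite{Ro}. Put
$$f(s)=s^{-\gamma-\alpha}q(s).$$
Extending the results for stable processes in \cite{BS,W}, P.~Sztonyk \cite[Theorem 1]{S10} proved that if $q$ is bounded, positive and doubling, that is $q(s)\le cq(2s)$, then
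\begin{equation}\label{old}
p_t(x)\le C\min\big(t^{-d/\alpha},\,t^{1+(\gamma-d)/\alpha}f(|x|)\big),\qquad 0<t<1.
\end{equation}

Doubling excludes exponential tempering. The papers \cite{S11,KS15} admit such tempering and large times, but they evaluate the rapidly decreasing factor at $|x|/4$. K.~Kaleta and P.~Sztonyk \cite{KS17} kept $f(|x|)$ for small $t$ under a convolution condition linking $f$ and $\nu$. They showed that the condition is necessary when $\gamma=d$ and $\nu$ has a density comparable with $f$. The extension to processes which are not translation invariant is posed as a problem in \cite{S11}.

Our aim is to find the optimal bound for every $q$ and every $t$, without translation invariance. From now on $q:(0,\infty)\to[0,\infty)$ is any nonincreasing function, not identically zero, with $\int_0^1s^{1-\alpha}q(s)\,ds<\infty$. We define the scale $h(t)$ by
$$H(r)=\int_0^\infty\Big(1\wedge\frac{s^2}{r^2}\Big)s^{-1-\alpha}q(s)\,ds,\qquad H(h(t))=1/t.$$
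If $q$ is bounded, then $h(t)\approx t^{1/\alpha}$ on bounded time intervals.

The bound involves radial analysis in dimension $\gamma$. On the half-plane $\Pi=\{w=u+iv:v\ge0\}$ let
$$m(dw)=\omega_{\gamma-1}\,du\,d(v^{\gamma-1}),\qquad \omega_a=\pi^{a/2}/\Gamma(1+a/2).$$
For $\gamma=1$ this means the Lebesgue measure on the real axis. For functions on $[0,\infty)$ let
$$G_1\star G_2(\rho)=\int G_1(|w|)\,G_2(|w-\rho|)\,m(dw).$$
This is the Hankel, or Bessel--Kingman, convolution \cite{Hi,Ki}. We write $\chi_r=\one_{[0,r)}$ and
$$\psi(\xi)=\int(1-\cos\xi u)f(|w|)\,m(dw),$$
$$g_t(\rho)=(2\pi)^{-\gamma}\int\cos(\rho u)\,e^{-t\psi(|w|)}\,m(dw).$$
If $\gamma$ is an integer, then $g_t(|x|)$ is the density of the isotropic L\'evy process in $\R^\gamma$ with L\'evy density $f(|x|)$, and $f\star\chi_r(\rho)$ is the L\'evy measure of a ball of radius $r$ with center at distance $\rho$ from the origin.

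A {\it jump kernel} is a kernel $J(x,dy)$ on $\R^d$ such that $J(x,\{x\})=0$, the measure $J(x,dy)dx$ is symmetric, and $\sup_x\int(1\wedge|x-y|^2)J(x,dy)<\infty$. The closure of
$$\E(\varphi,\varphi)=\frac12\iint(\varphi(x)-\varphi(y))^2J(x,dy)\,dx,\qquad\varphi\in C_c^\infty(\R^d),$$
is a regular Dirichlet form. We denote its semigroup by $P_t$ and the densities, if they exist, by $p_t(x,y)$. Inequalities for $P_t$ and $p_t$ are meant almost everywhere. L\'evy processes correspond to $J(x,A)=\nu(A-x)$.

\begin{theorem}\label{T1}
Let $T\in(0,\infty]$. A jump kernel satisfies, for some $M$, the two conditions
\begin{align}
J(x,B(y,r))&\le M\,f\star\chi_r(|x-y|)\quad\text{for a.e. $x$, all $y$, $0<r<|x-y|$},\label{J}\\
\|P_t\|_{1\to\infty}&\le M\,h(t)^{-d},\qquad 0<t<T,\label{N}
\end{align}
if and only if there is $C\ge1$ such that for $0<t<T$ and all balls $B(y,r)$,
\begin{align}
p_t(x,y)&\le C\,h(t)^{\gamma-d}\,g_{Ct}(|x-y|),\label{U}\\
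P_t\one_{B(y,r)}(x)&\le C\,g_{Ct}\star\chi_r(|x-y|).\label{B}
\end{align}
Each of the constants $M$, $C$ is bounded in terms of the other and $d,\alpha,\gamma$.
\end{theorem}

The distance in (\ref{U}) is not dilated. The change of time cannot be avoided, since we may multiply $J$ by a constant. By Lemma \ref{polar} below, (\ref{prod}) implies (\ref{J}), even if $\mu$ depends on $s$ and $x$. For bounded $q$, (\ref{nondeg}) gives (\ref{N}) for every finite $T$ by Fourier inversion. If also $\int_1^\infty s^{1-\alpha}q(s)ds<\infty$, then we may take $T=\infty$. Indeed, in this case $h(t)\approx t^{1/\alpha}\wedge t^{1/2}$, and $\Phi(n\xi)\le n^2\Phi(\xi)$ gives $\Phi(\xi)\ge|\xi|^2/c$ for $|\xi|\le1$.

The estimate (\ref{U}) is attained for every $q$, $\gamma$, time and distance. We write $x=(x_1,x')$ with $x'\in\R^{d-1}$.

\begin{theorem}\label{T2}
There is $M=M(d,\alpha,\gamma)$ such that for every $q$ and $t>0$ some jump kernel satisfies (\ref{J}), (\ref{N}) with $T=\infty$, and
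$$p_t(x,y)\ge M^{-1}h(t)^{\gamma-d}g_t(|x-y|)\qquad\text{whenever }|x'|,|y'|<h(t).$$
If $\gamma$ is an integer, then one L\'evy process satisfying (\ref{prod}) works for all $t$.
\end{theorem}

We can now say what replaces doubling in (\ref{old}). Let $F=f\wedge f(1)$.

\begin{theorem}\label{T3}
Let $q$ be bounded and positive. The following are equivalent.
\begin{enumerate}
\item[\rm(a)] $F\star F\le cF$ for some $c$.
\item[\rm(b)] For every jump kernel satisfying (\ref{J}) and (\ref{N}) with $T=1$,
$$p_t(x,y)\le C\min\big(t^{-d/\alpha},\,t^{1+(\gamma-d)/\alpha}f(|x-y|)\big),\qquad0<t<1.$$
\item[\rm(c)] The same holds for every such kernel which is translation invariant.
\end{enumerate}
These conditions imply
\begin{enumerate}
\item[\rm(d)] Every symmetric L\'evy process satisfying (\ref{prod}) and (\ref{nondeg}) satisfies (\ref{old}).
\end{enumerate}
If $\gamma=1$ or $\gamma\ge2$, then {\rm(d)} implies {\rm(a)}. If $1<\gamma<2$, then there is $q$ for which {\rm(d)} holds and {\rm(a)} fails.
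\end{theorem}

Doubling functions satisfy (a), so Theorem \ref{T3} contains \cite[Theorem 1]{S10}. The implication from (a) to (d) is essentially contained in \cite{KS17}, and so is its converse for $\gamma=d$. We do not determine the optimal bound in the smaller class (\ref{prod}) for noninteger $\gamma$, nor an exact criterion for (d) when $1<\gamma<2$. The last assertion of Theorem \ref{T3} shows that for $1<\gamma<2$ both answers differ from those above.

Several results are known without translation invariance. Z.-Q.~Chen, P.~Kim and T.~Kumagai \cite{CKK} treat isotropic jump densities with exponential or faster decay, up to a dilation of the distance. Singular kernels comparable with a fixed stable L\'evy measure are studied in \cite{BSK} for $\alpha+\gamma>d$, and in \cite{KKK} for jumps along the axes. A.~Grigor'yan, E.~Hu and J.~Hu \cite{GHH} derive polynomial bounds from $L^p$ estimates of the tail of the jump density.

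Section \ref{sR} describes $g_t$ by a series, similar in form to the compound kernel bounds of \cite{KK}. We then separate small and large jumps, as in \cite{Pi,BS,S10,BGK}. Small jumps are treated in Section \ref{sL} by the method of Davies. Section \ref{sB} contains the main step, Lemma \ref{chain}, which puts the two parts together with no loss of distance. The theorems are proved in Section \ref{sP}, apart from one counterexample, which is given with the other examples in Section \ref{sE}.

Unless stated otherwise, $c$ is a positive constant which depends only on $d,\alpha,\gamma,M$ and may vary between occurrences. In particular it does not depend on $q$. The relation $\approx$ means comparability with such constants.

\section{Radial semigroup}\label{sR}

Let $\|G\|=\int G(|w|)m(dw)$ for $G\ge0$. A {\it disc} is a set $\{w\in\Pi:|w-\rho|<r\}$ with real $\rho$. Its measure is $\omega_\gamma r^\gamma$. In polar coordinates $m=s^{\gamma-1}ds\,\sigma(d\vartheta)$, where $\sigma$ is a multiple of $\sin^{\gamma-2}\vartheta\,d\vartheta$ on $[0,\pi]$, or $\delta_0+\delta_\pi$ if $\gamma=1$.

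We use the following standard facts \cite{Hi,Ki}. The operation $\star$ is commutative and associative. The Hankel transform $\widehat G(\xi)=\int\cos(\xi u)G(|w|)m(dw)$ turns it into multiplication. If $G$ is continuous and $G,\widehat G$ are $m$-integrable, then $G$ is $(2\pi)^{-\gamma}$ times the transform of $\widehat G$.

If $G_1,G_2\ge0$ are nonincreasing, then so is $G_1\star G_2$, since for fixed $v$ we convolve two symmetric unimodal functions of $u$. By inclusion of discs,
\begin{equation}\label{incl}
G\star\chi_r(\rho)\le G\star\chi_{r'}(\rho')\qquad\text{if }G\ge0,\ |\rho-\rho'|\le r'-r.
\end{equation}

\begin{lemma}\label{polar}
Let $G_1,G_2\ge0$, with $G_2$ nonincreasing. If measures $\mu_s$ on $\Sp$ satisfy $\mu_s(B(\theta,r))\le Mr^{\gamma-1}$ for all $s,\theta,r$, then
$$\int_0^\infty\!\!\int_\Sp G_2(|s\theta-y|)\,\mu_s(d\theta)\,G_1(s)s^{\gamma-1}ds\le c\,G_1\star G_2(|y|).$$
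\end{lemma}
\pf We may take $G_2=\chi_r$. The set $\{\theta:|s\theta-y|<r\}$ is a cap of some angular radius $\vartheta_0$. If it is nonempty, its $\mu_s$-measure is at most
$$M\vartheta_0^{\gamma-1}\le c\,\sigma\big(\{\vartheta:|se^{i\vartheta}-|y||<r\}\big).$$
Now integrate in $s$.\qed

Since $q$ is nonincreasing, so is $r^\alpha H(r)$, and
$$H(r)\approx r^{-2}\int_0^rs^{1-\alpha}q(s)\,ds\approx\psi(1/r).$$
Hence $e^{-t\psi}$ decreases rapidly. The function $g_t$ is nonnegative and nonincreasing, and $\widehat{g_t}=e^{-t\psi}$. To see this, replace $f$ by $f\wedge n$ and multiply $e^{-t\psi}$ by $e^{-\varepsilon\xi^2}$. We get the transform of a Gaussian convolved with a compound Poisson series, which is a nonincreasing function of mass one. Then let $n\to\infty$ and $\varepsilon\to0$, and use the inversion formula.

{\it Scaling.} Fix $t$ and let $h=h(t)$. Replace $q(s)$ by $th^{-\alpha}q(hs)$ and $J(x,A)$ by $tJ(hx,hA)$. Then $f(s)$, $H(r)$, $g_s(\rho)$ and $p_s(x,y)$ become
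$$th^\gamma f(hs),\qquad tH(hr),\qquad h^\gamma g_{ts}(h\rho),\qquad h^dp_{ts}(hx,hy).$$
The conditions (\ref{J})--(\ref{B}) keep their constants, and the time $t$ becomes $1$. Therefore {\it in Sections \ref{sR}--\ref{sB} we assume that $H(1)=1$}. Then
$$\|F\|\le c,\qquad\int_0^1s^{1-\alpha}q(s)\,ds\approx1,\qquad\lambda^\alpha\le H(1/\lambda)\le\lambda^2\quad(\lambda\ge1).$$
In particular $g_1(0)\le c$, which in general reads $g_t(0)\le ch(t)^{-\gamma}$.

Let $L=4\sqrt d$, $f_0=(f-f(4L))_+$ and $f_1=f-F$. Then $f_1\le f_0$, and $f_0\ge f/2$ on $(0,2L]$. Define $g^i_t$ as $g_t$, with $f_i$ in place of $f$. These functions are also nonincreasing and of mass one, and $g_1^1(0)\le c$. Comparing the transforms we obtain
\begin{equation}\label{series}
g_t=e^{-t\|f-f_i\|}\sum_{n\ge0}\frac{t^n}{n!}(f-f_i)^{\star n}\star g^i_t,\qquad i=0,1.
\end{equation}

Let
$$\Lambda(\lambda)=\int(\cosh\lambda u-1)f_0(|w|)\,m(dw).$$
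We have $\Lambda''(0)\approx1$, and $|u|\le4L$ on the support of $f_0$. Thus $\Lambda(1)\le c$, and for $\lambda\ge1$,
\begin{equation}\label{Lam}
\lambda^2\le c\Lambda(\lambda),\qquad\Lambda''(\lambda)\le c\Lambda(\lambda),\qquad\Lambda(\lambda+1)\le c_0\Lambda(\lambda),
\end{equation}
where $c_0\ge1$ is a fixed constant. For $A\ge1$ and $r\ge0$ we define
$$k_A(r)=\inf_{\lambda\ge1}e^{A\Lambda(\lambda)-\lambda r},\qquad W_A=\sum_{n\ge0}\frac{A^n}{n!}F^{\star n}\star k_A.$$
By (\ref{Lam}), and since $\Lambda(\lambda)-\lambda b\ge-cb^2$, for $r,b\ge0$ we get
\begin{equation}\label{kA}
e^{-cr^2}\le k_A(r)\le e^{-r}k_{c_0A}(r),\qquad k_A(r)\le e^{cb^2}k_{A+1}(r+b).
\end{equation}

The image of $g^0_tm$ under $w\mapsto u$ is the law of a real L\'evy process $Y_t$ with $\mathbb Ee^{\lambda Y_t}=e^{t\Lambda(\lambda)}$. Likewise $\int e^{\lambda u}g^1_t\,dm\le e^{t\Lambda(\lambda)}$. Since $\sigma([0,\pi/3))>0$,
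\begin{equation}\label{tail}
\int_{|w|>R}g_t^i\,dm\le c\int_{u>R/2}g^i_t\,dm\le ce^{ct-R/2},\qquad i=0,1.
\end{equation}

\begin{lemma}\label{tilt}
For every $A\ge1$ and every $K\ge K_0(A)$, both $\PP(Y_K>r)$ and $g_K(r)$ are at least $k_A(r)/c(A,K)$ for all $r\ge0$.
\end{lemma}
\pf We use Cram\'er's change of measure. For $\lambda\ge1$, under the density $e^{\lambda Y_K-K\Lambda(\lambda)}$ the variable $Y_K$ has mean $K\Lambda'(\lambda)$ and variance $\varsigma^2=K\Lambda''(\lambda)$. By (\ref{Lam}), $\lambda\varsigma\le c\sqrt K\Lambda(\lambda)$. Put $r(\lambda)=K\Lambda'(\lambda)-2\varsigma$. For large $K$, Chebyshev's inequality gives
$$\PP(Y_K>r(\lambda))\ge\tfrac34e^{K\Lambda(\lambda)-\lambda r(\lambda)-4\lambda\varsigma}\ge\tfrac34e^{A\Lambda(\lambda)-\lambda r(\lambda)}\ge\tfrac34k_A(r(\lambda)).$$
By convexity $\lambda\Lambda'\ge\Lambda$, so $\lambda r(\lambda)\ge\Lambda(\lambda)\ge\lambda^2/c$. Hence the continuous function $r(\lambda)$ takes all values above $r(1)\le cK$. For $r\le r(1)$ the probability is at least $\frac34e^{-r(1)}$, and $k_A\le e^{cA}$. This proves the first bound.

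Next, by (\ref{tail}),
$$\PP(Y_K>r)\le\omega_\gamma R^\gamma g_K^0(r)+ce^{cK-R/2}.$$
We use the first bound with $c_0A$ and take $R=c(A,K)(1+r)^2$. By (\ref{kA}) the last term is then at most half of the left side, and
$$c(A,K)\,g^0_K(r)\ge(1+r)^{-2\gamma}k_{c_0A}(r)\ge k_A(r)/c.$$
Finally $g_K\ge e^{-cK}g_K^0$ by (\ref{series}).\qed

\begin{lemma}\label{model}
We have $g_1\le cW_2$. For every $A\ge1$ there is $K=K(A)\ge1$ such that $W_A\le c(A)g_K$.
\end{lemma}
\pf For $r\ge1$ the disc with center $r-1/2$ and radius $1/2$ lies in $\{|w|<r,\ u>r-1\}$. Therefore
$$g^1_1(r)\le c\int_{u>r-1}g_1^1\,dm\le ck_1(r-1)\le ck_2(r).$$
For $r<1$ we have $g_1^1(r)\le c\le ck_2(r)$. Now (\ref{series}) gives $g_1\le cW_2$.

Fix $K\ge A$ with $g_K\ge k_{A+1}/c(A)$. By (\ref{tail}) there is $b=b(A)$ such that $g_K^1$ has mass at least $1/2$ in $\{|w|\le b\}$. Hence
$$g_K^1\star k_{A+1}(r)\ge\tfrac12k_{A+1}(r+b)\ge k_A(r)/c(A).$$
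Expanding one factor of $g_{2K}=g_K\star g_K$ by (\ref{series}), we get $W_A\le c(A)g_{2K}$.\qed

\section{Local part}\label{sL}

In this section $J$ satisfies (\ref{J}), and (\ref{N}) for $t\le1$. We put $J(x,\cdot)=0$ for the exceptional $x$. Exhausting a half-space by balls, we get
$$J(x,\{y:\theta\cdot(y-x)>a\})\le M\int_{u>a}f(|w|)\,m(dw),\qquad\theta\in\Sp,\ a>0.$$
Applied to the coordinate directions, this gives
\begin{equation}\label{mom}
\int\Big(1\wedge\frac{|x-y|^2}{r^2}\Big)J(x,dy)\le cH(r),\qquad J(x,B(x,L)^c)\le cq(3).
\end{equation}
It also gives
\begin{equation}\label{cum}
\int_{|x-y|<L}\big(\cosh(\lambda\theta\cdot(y-x))-1\big)J(x,dy)\le c\Lambda(\lambda).
\end{equation}
Indeed, the left side is at most $M\int(\cosh(\lambda(|u|\wedge L))-1)f\,dm$. The region $|w|\le2L$ contributes at most $2M\Lambda(\lambda)$. The rest contributes at most $cq(2L)(\cosh\lambda L-1)$. This is at most $c\Lambda(\lambda)$, because $f_0\ge q(2L)/c$ on $\{u>L,\ |w|<2L\}$.

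Suppose that a jump kernel is the sum of a jump kernel with semigroup $P^\circ_t$ and a jump kernel $D$ with $\delta=\sup_xD(x,\R^d)<\infty$. The two generators differ by the bounded operator $D-D1$. Hence the semigroup of the sum lies between $e^{-\delta t}\Sigma_t$ and $\Sigma_t$, where
\begin{equation}\label{duh}
\Sigma_t=\sum_{n\ge0}\int_{s_0+\dots+s_n=t}P^\circ_{s_0}DP^\circ_{s_1}\cdots DP^\circ_{s_n}\,ds.
\end{equation}
The $n$-th simplex has volume $t^n/n!$.

We need two published results. First, the semigroup of every jump kernel on $\R^d$ is conservative \cite{GHM}. Second, by \cite[Theorems 2.1 and 3.25]{CKS}, see also \cite[Theorem 1.2]{CKKW}, the bound $\|P_s\|_{1\to\infty}\le A_1s^{-d/\alpha}e^s$ for all $s>0$ is equivalent to the Nash inequality
$$\|\varphi\|_2^{2+2\alpha/d}\le A_2\big(\E(\varphi,\varphi)+\|\varphi\|_2^2\big)\|\varphi\|_1^{2\alpha/d}.$$
For compactly supported Lipschitz $\phi$ it implies
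$$p_s(x,y)\le A_3s^{-d/\alpha}\exp\big(s+2s\Gamma(\phi)-|\phi(x)-\phi(y)|\big),$$
where $\Gamma(\phi)=\sup_x\int(e^{|\phi(x)-\phi(y)|}-1)^2J(x,dy)$. The constants $A_i$ depend only on one another and on $d/\alpha$.

Let $\tilde P^\varepsilon_s$ be the semigroup of the kernel $\one_{|x-y|<\varepsilon}J(x,dy)$, and let $Q_s=\tilde P^L_s$.

\begin{lemma}\label{local}
For $0<s\le1$ the operator $Q_s$ has a symmetric density such that for all $x,y\in\R^d$, $\theta\in\Sp$ and $\lambda\ge1$,
$$\int e^{\lambda\theta\cdot(z-x)}Q_s(x,z)\,dz\le ce^{cs\Lambda(\lambda)},\qquad
Q_s(x,y)\le cs^{-d/\alpha}e^{cs\Lambda(\lambda)-\lambda|x-y|}.$$
\end{lemma}
\pf Let $\varepsilon=1/\lambda$ and $\tau=1/H(\varepsilon)$. Then $\lambda^{-2}\le\tau\le\varepsilon^\alpha$. By (\ref{duh}) and (\ref{mom}), $\tilde P^\varepsilon_s\le e^{cs/\tau}P_s$. So (\ref{N}) gives
$$\|\tilde P_s^\varepsilon\|_{1\to\infty}\le c\varepsilon^{-d}(s/\tau)^{-d/\alpha}e^{s/\tau},$$
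first for $s\le\tau$, and then for all $s$ since the left side is nonincreasing. We rescale so that $\varepsilon=\tau=1$ and apply the quoted estimate to $\phi(z)=2(R-|z-x_0|)_+$, for which $\Gamma(\phi)\le c$. Scaling back, we obtain
\begin{equation}\label{dav}
\tilde p^\varepsilon_s(x,y)\le c\varepsilon^{-d}(s/\tau)^{-d/\alpha}e^{cs/\tau-2|x-y|/\varepsilon},\qquad s>0.
\end{equation}

Let $E(x)=e^{\lambda\theta\cdot x}$. For a positive operator $P$ write $P^\sharp=E^{-1}PE$. If $P$ is symmetric, the adjoint of $P^\sharp$ is obtained by replacing $\theta$ with $-\theta$. By (\ref{dav}),
$$\|(\tilde P_s^\varepsilon)^\sharp\|_{1\to\infty}\le cs^{-d/\alpha}e^{cs/\tau},\qquad
\|(\tilde P_s^\varepsilon)^\sharp\|_{\infty\to\infty}\le ce^{cs/\tau},$$
the second bound for $s\ge\tau$. It extends to $s<\tau$. Indeed, by conservativeness and the Cauchy--Schwarz inequality,
$$1\le\tilde P^\varepsilon_\tau E\cdot\tilde P^\varepsilon_\tau E^{-1}\le cE^{-1}\tilde P^\varepsilon_\tau E,$$
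whence $\tilde P^\varepsilon_sE\le c\tilde P^\varepsilon_{s+\tau}E\le cE$. By duality the second bound also holds on $L^1$.

Let $D$ be the part of $J$ with $\varepsilon\le|x-y|<L$. By (\ref{cum}), (\ref{mom}) and (\ref{Lam}), the norms of $D^\sharp$ on $L^1$ and $L^\infty$ are at most $c\Lambda(\lambda)$. Also $1/\tau\le c\Lambda(\lambda)$. Now (\ref{duh}) gives $\|Q_s^\sharp\|_{\infty\to\infty}\le ce^{cs\Lambda(\lambda)}$. In the $n$-th term of (\ref{duh}) some $s_i$ is at least $s/(n+1)$. Using the $L^1\to L^\infty$ bound for that factor, we get
$$\|Q_s^\sharp\|_{1\to\infty}\le cs^{-d/\alpha}e^{cs\Lambda(\lambda)}.$$
We take a countable dense set of pairs $(\lambda,\theta)$ and let the density vanish on a symmetric null set, so that the bounds hold everywhere. They extend to all $(\lambda,\theta)$ by continuity and Fatou's lemma. It remains to choose $\theta$ in the direction of $y-x$.\qed

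\section{Bounded part}\label{sB}

Let $J$ be as in Section \ref{sL}, and let $\bar J(x,dy)=\one_{|x-y|\ge L}J(x,dy)$.

\begin{lemma}\label{big}
For nonincreasing $G\ge0$ we have
$$\int G(|z-y|)\,\bar J(x,dz)\le c\,F\star G(|x-y|).$$
\end{lemma}
\pf We may take $G=\chi_r$. Let $\rho=|x-y|$. If $\rho-r\ge1$, then $f=F$ on the disc $|w-\rho|<r$, and we use (\ref{J}). If $\rho-r<1$ and $r\le1$, then $\rho+r<L$ and the left side is zero. If $\rho-r<1$ and $r>1$, then the disc contains the unit disc with center $(\rho-r+1)_+<2$. So $F\star\chi_r(\rho)\ge q(3)/c$, and we use (\ref{mom}).\qed

Consider two points $x_0,y_0$ and a prescribed sequence of $N$ steps. Each step moves one prescribed point by a prescribed kernel and leaves the other point in place. In $n$ steps the kernel is $\bar J$. In the remaining steps, called {\it local}, it is of the form $Q_s$ with $s\le1$, and the times $s$ add up to $s_*$. This defines a measure ${\bf M}$ on sequences $(x_i,y_i)_{i\le N}$. We put
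$$\rho_i=|x_i-y_i|,\qquad\Delta=\sum_{i\ \rm local}(\rho_{i-1}-\rho_i)_+ .$$

\begin{lemma}\label{chain}
For $\lambda\ge1$ and $a>0$,
$$\int e^{\lambda\Delta}\,\one_{\{\rho_N+\Delta<a\}}\,d{\bf M}\le c^Ne^{cs_*\Lambda(\lambda)}\,F^{\star n}\star\chi_a(\rho_0).$$
\end{lemma}
\pf For $N=0$ there is equality. We use induction and condition on the first step, which we may assume moves $x_0$. If its kernel is $\bar J$, we apply Lemma \ref{big} to the nonincreasing function $F^{\star(n-1)}\star\chi_a$.

Suppose that its kernel is $Q_s$, and let $b=(\rho_0-\rho_1)_+$. The induction hypothesis applies to the remaining steps with $a-b$ in place of $a$. If $b\ge a$, there is no contribution. Otherwise, by monotonicity and (\ref{incl}),
$$F^{\star n}\star\chi_{a-b}(\rho_1)\le F^{\star n}\star\chi_{a-b}(\rho_0-b)\le F^{\star n}\star\chi_a(\rho_0).$$
Choose $\theta\in\Sp$ with $y_0-x_0=\rho_0\theta$. Then $\rho_1\ge\rho_0-\theta\cdot(x_1-x_0)$, so $b\le|\theta\cdot(x_1-x_0)|$. By Lemma \ref{local} for $\pm\theta$, we get $\int e^{\lambda b}Q_s(x_0,x_1)\,dx_1\le ce^{cs\Lambda(\lambda)}$. This completes the induction.\qed

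The next two lemmas provide the large jumps of the extremal processes. Let
$$|z|_*=(z_1^2+7|z'|^2)^{1/2}.$$
Outside a countable set, $F=\int\chi_a\,\pi(da)$ for a finite measure $\pi$ on $[1,\infty)$.

\begin{lemma}\label{cyl}
Let $\kappa$ be a measure on $\R^{d-1}$ which gives mass at most $b^{\gamma-1}$ to every ball of radius $b$. Then $\nu_\kappa(dz)=F(|z|_*)\,dz_1\,\kappa(dz')$ satisfies $\nu_\kappa(B(y,r))\le c\,F\star\chi_r(|y|)$ for all $y$ and $r$.
\end{lemma}
\pf On the cone $|z'|\le|z_1|$ we substitute $s=|z|$ for $z_1$, so that $|dz_1|\le\sqrt2\,ds$. Let $\mu_s$ be $s^{1-\gamma}$ times the sum of the images of $\kappa$ under the two maps $z'\mapsto z/s$. Then $\mu_s(B(\theta,b))\le2b^{\gamma-1}$, and Lemma \ref{polar} applies.

Outside the cone $F(|z|_*)\le F(2|z|)$. So it suffices to bound the $dz_1\kappa(dz')$-measure of $B(0,a/2)\cap B(y,r)$ by $c\chi_a\star\chi_r(|y|)$. This measure is at most $c(a\wedge r)^\gamma$, and it vanishes unless $|y|<r+a/2$. In that case the discs $|w|<a$ and $|w-|y||<r$ contain a common disc of diameter $\min(2r,a/2)$.\qed

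Let $1<\gamma<d$ and $\beta=2^{(d-1)/(\gamma-1)}>2$. In $\R^{d-1}$ we define
$$S_l=\Big\{\sum_{i<l}\epsilon_i\beta^i:\epsilon_i\in\{0,1\}\Big\}^{d-1}+[0,1]^{d-1},\qquad S=\bigcup_{l\ge0}S_l,$$
and $\varrho(z')=(1\wedge|z'|)^{\gamma-d}$. Let $S^R$ be the $R$-neighborhood of $S$. The set $S_l$ has volume $\beta^{l(\gamma-1)}$ and diameter less than $\sqrt d\beta^l$. The sets $S_j$, $j\ge l$, and $S$ are unions of translates of $S_l$ by $\beta^l$-separated vectors. Hence for all $v,v_0\in\R^{d-1}$ and $b>0$,
\begin{equation}\label{Sup}
\int_{S^R\cap B(v,b)}\varrho(z'-v_0)\,dz'\le c(R)\,b^{\gamma-1},
\end{equation}
and for $v\in S_l$ and $0<b\le\sqrt d\beta^{l+1}$,
\begin{equation}\label{Slow}
\int_{S_l\cap B(v,b)}\varrho(z'-v)\,dz'\ge b^{\gamma-1}/c.
\end{equation}
For $b\le\sqrt d$ these follow by integrating $|z'|^{\gamma-d}$, and for larger $b$ by counting translates. Put $\Theta(z)=F(|z|_*)\varrho(z')$ and $e_1=(1,0,\dots,0)$.

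\begin{lemma}\label{paths}
Let $n\ge1$, $r\ge0$ and $y_0=0$. The integral of $\prod_{i=1}^n\Theta(y_i-y_{i-1})$ over all $y_1,\dots,y_n\in\R\times S$ with $|y_n-re_1|\le d+2$ is at least $c^{-n}F^{\star n}(r)$.
\end{lemma}
\pf By the representation of $F$, it suffices to prove this with $\chi_{a_i}$ in place of the $i$-th copy of $F$, where $a_i\ge1$. At the cost of a factor $n$ we may assume that $a_n=\max a_i$. We may also assume that $\sum a_i>r$, since otherwise the convolution vanishes. Put
$$r_0=(r-1)_+,\quad\delta=\frac1n\Big(\sum a_i-r_0\Big)\ge\frac1n,\quad\delta_i=a_i\wedge\delta,\quad b_i=\frac16\sqrt{a_i\delta_i}.$$
On the disc $|w|<a_i$ we have $v^2<2a_i(a_i-u)$, so
$$\int_{|w|<a_i}e^{u/\delta}\,m(dw)\le ce^{a_i/\delta}\delta_ib_i^{\gamma-1}.$$
Since $\chi_{a_n}(\rho)\le e^{(a_n-\rho)/\delta}$ and $|w-\rho|\ge\rho-u$, induction gives
\begin{equation}\label{caps}
\chi_{a_1}\star\dots\star\chi_{a_n}(r)\le c^ne^{(\sum a_i-r_0)/\delta}\prod_{i<n}\delta_ib_i^{\gamma-1}=(ce)^n\prod_{i<n}\delta_ib_i^{\gamma-1}.
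\end{equation}

Choose $\ell_i\in[0,a_i-\delta_i/2]$ with $\sum\ell_i=r_0$. Call an $i$-th step $z=y_i-y_{i-1}$ {\it admissible} if $|z_1-\ell_i|\le\delta_i/4$ and $|z'|<b_i$. Then $|z|_*^2\le(a_i-\delta_i/4)^2+7b_i^2<a_i^2$. Let $l$ be the largest integer with $\sqrt d\beta^l\le b_n$, or $l=0$ if there is no such $l\ge0$. Let $\eta_i$ be the first coordinate of $y_i$ minus $\ell_1+\dots+\ell_i$.

For $i<n$ we take admissible steps with $|\eta_i|\le\delta_n/8$ and $y_i'\in S_l$. The available first coordinates fill an interval of length at least $\delta_i/4$. By (\ref{Slow}), the $i$-th integration gives at least $\delta_ib_i^{\gamma-1}/c$.

For the last step we require $|\eta_n|\le(1\wedge\delta_n)/8$, $y_n'\in S_0$ and $|y_n'-y_{n-1}'|<b_n$. Such a step is admissible, and $|y_n-re_1|\le d+2$. If $b_n\ge\sqrt d$, all of $S_0$ is available. Otherwise $l=0$ and (\ref{Slow}) applies. So the last integration gives at least $(1\wedge\delta_n)(1\wedge b_n)^{\gamma-1}/c\ge n^{-\gamma}/c$. Comparison with (\ref{caps}) proves the lemma.\qed

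\section{Proofs of main results}\label{sP}

{\it Proof of Theorem \ref{T1}.} Assume (\ref{J}) and (\ref{N}). By scaling, let $t=1$ and $H(1)=1$. We bound $P_1$ by (\ref{duh}) with $P^\circ=Q$ and $D=\bar J$. Fix $n$ and $s_0,\dots,s_n$, and choose $i$ with $s_i\ge1/(n+1)$. By symmetry, the operator $Q_{s_0}\bar J\cdots\bar JQ_{s_n}$ has the density
$$\int Q_{s_i}(x_N,y_N)\,d{\bf M},\qquad N=2n.$$
Here $x_0=x$ is moved by $Q_{s_0},\bar J,\dots,Q_{s_{i-1}},\bar J$, and $y_0=y$ is moved by $Q_{s_n},\bar J,\dots,Q_{s_{i+1}},\bar J$. On the set $\{j\le\rho_N+\Delta<j+1\}$, Lemma \ref{local} gives
$$Q_{s_i}(x_N,y_N)\le c(n+1)^{d/\alpha}e^{c\Lambda(\lambda)-\lambda j}e^{\lambda\Delta}.$$
We apply Lemma \ref{chain} and optimize in $\lambda$ for each $j$ separately. For a constant $A$, the density is at most
$$c^{n+1}\sum_{j\ge0}k_A(j)\,F^{\star n}\star\chi_{j+1}(|x-y|).$$
Put $A'=c_0A+1$. By (\ref{kA}), for $r\ge0$,
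\begin{equation}\label{sumk}
\sum_{j\ge0}k_A(j)\chi_{r+j+1}(\rho)\le2k_{c_0A}((\rho-r-1)_+)\le ck_{A'}((\rho-r)_++2).
\end{equation}
Taking $r=0$ and summing over $n$, we get $p_1(x,y)\le cW_c(|x-y|)$. Now (\ref{U}) follows from Lemma \ref{model}.

To prove (\ref{B}) for $r\ge1$, we move only the point $x$, by all $2n+1$ kernels. On the set $\{\rho_N<r,\ j\le\Delta<j+1\}$ we use $1\le e^{\lambda(\Delta-j)}$. Lemma \ref{chain} gives
$$Q_{s_0}\bar J\cdots\bar JQ_{s_n}\one_{B(y,r)}(x)\le c^{n+1}\sum_{j\ge0}k_A(j)\,F^{\star n}\star\chi_{r+j+1}(|x-y|).$$
The disc $|w-\rho|<r$ contains the unit disc with center $(\rho-r+1)_+$. Hence the right side of (\ref{sumk}) is at most $ck_{A'}\star\chi_r(\rho)$. We conclude by Lemma \ref{model}, with the same $K$ as for (\ref{U}) if the constant in $W_c$ is taken large enough. For $r<1$ we integrate (\ref{U}) in polar coordinates around $y$, and use $s^{d-1}\le s^{\gamma-1}$ and Lemma \ref{polar} with $G_1=\chi_r$.

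Conversely, (\ref{U}) implies (\ref{N}) because $g_t(0)\le ch(t)^{-\gamma}$. Assume (\ref{B}). Let $r<r'$ and let $G$ be smooth with $\chi_r\le G\le\chi_{r'}$. Then $\widehat G$ is the Fourier transform of a function in $C_c^\infty(\R)$, so it decreases rapidly. Hence $t^{-1}(g_t\star G-G)$ converges uniformly, as $t\to0$, to the inverse transform of $-\psi\widehat G$. This function is also the limit of $(f\wedge n)\star G-\|f\wedge n\|G$, so it equals $f\star G$ on $(r',\infty)$.

Take $\varphi,\phi\in C_c^\infty$ with $0\le\phi\le\one_{B(y,r)}$, and $\varphi\ge0$ supported in $\{|x-y|>r'\}$. Then
\begin{align*}
\iint\varphi(x)\phi(z)J(x,dz)\,dx&=-\E(\varphi,\phi)=\lim_{t\to0}\frac1t\int\varphi\,P_t\phi\\
&\le C^2\int\varphi(x)\,f\star\chi_{r'}(|x-y|)\,dx.
\end{align*}
Letting $r'\downarrow r$, we obtain (\ref{J}) for a.e. $x$ and all balls with rational center and radius. Every ball is an increasing union of such balls, and (\ref{incl}) gives (\ref{J}) in general.\qed

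{\it Remark.} For L\'evy processes symmetry is not needed. Let $\nu$ satisfy (\ref{J}), and let ${\rm Re}\,\Phi(\xi)\ge H(1/|\xi|)/M$ for $|\xi|\ge1/h(t)$. Then (\ref{U}) holds once the drift is chosen so that the jumps smaller than $Lh(t)$ are compensated. Indeed, after scaling, the first bound of Lemma \ref{local} follows from (\ref{cum}) and $e^a-1-a\le2(\cosh a-1)$. The law of $Q_s$ tilted by $e^{\lambda\theta\cdot z}$ has L\'evy measure at least $s\nu/e$ on $B(0,1/\lambda)$. So its Fourier transform is bounded by $\exp(-s({\rm Re}\,\Phi-c\lambda^2)/e)$, which gives the second bound. The rest is unchanged, with $y$ moved by the reflected kernels.

\medskip
{\it Proof of Theorem \ref{T2}.} By scaling, let $t=1$ and $H(1)=1$. Let $V$ be the isotropic L\'evy process with L\'evy density $K_1|z|^{-d-\alpha}q(|z|)$. It satisfies (\ref{prod}), and its densities are the functions $g_{K_1s}$ for $\gamma=d$. By Lemma \ref{tilt} and (\ref{kA}) we can fix a constant $K_1$ such that the densities of $V_{1/2}$ and $V_1$ are at least $e^{-c|z|^2}/c$. Every jump kernel which dominates that of $V$ satisfies (\ref{N}) with $T=\infty$. Indeed, after scaling the time in question to $1$, the Nash inequality passes from $V$ to the larger form.

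{\it Integer $\gamma$.} We add to $V$ an independent isotropic process $X$ in $\R^\gamma\times\{0\}$ with L\'evy density $f$. The construction commutes with scaling, so it does not depend on $t$. Let $|x'|<2$ and let $\bar x$ be the projection of $x$ on $\R^\gamma\times\{0\}$. For every $R$ we have
$$c(R)\,p_1(x)\ge\PP(|X_1-\bar x|<R).$$
If $|\bar x|\ge1$ and $R\ge1$, the probability is at least $g_1(|\bar x|)/c\ge g_1(|x|)/c$. If $|\bar x|<1$ and $R$ is a large constant, then by (\ref{series}) and (\ref{tail}) it is at least $1/c\ge g_1(0)/c$.

{\it Noninteger $\gamma$.} Put $A=2c_0$, and fix $K$ as in Lemma \ref{tilt} for $c_0A$. Let $Z$ be a L\'evy process independent of $V$, whose L\'evy density is a multiple of $f_0(|z|)|z'|^{\gamma-d}$. It satisfies (\ref{prod}). The image of $|z'|^{\gamma-d}dz$ under $z\mapsto z_1+i|z'|$ is a multiple of $m$. So we can choose the multiple so that the first coordinate of $Z_{1/2}$ has the law of $Y_K$.

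Nonnegative functions which are nonincreasing in $|z_1|$ and in $|z'|$ form a class closed under convolution. Truncating the L\'evy density and adding a small Gaussian, we see that the law of $Z_{1/2}$ is a weak limit of densities in this class. Hence for $\ell\ge0$ and $R\ge1$,
$$R^d\,\PP\big(Z_{1/2}\in[\ell,\ell+1]\times\{|z'|\le1\}\big)\ge\PP(Y_K>\ell)-\PP(|Z_{1/2}|\ge R).$$
The last term is at most $ce^{-R/\sqrt d}$, since the jumps and the variance of $Z$ are bounded by constants. We take $R=c(1+\ell)^2$. By Lemma \ref{tilt} and (\ref{kA}), the probability on the left is at least $k_A(\ell)/c$. Thus, with $U=Z+V$,
\begin{equation}\label{Ulow}
\text{the density of $U_{1/2}$ at $\ell e_1+\zeta$ is at least }e^{-c|\zeta|^2}k_A(\ell)/c.
\end{equation}

We have $H(r)\le r^{-\alpha}$ for $r\ge1$. By (\ref{mom}) and Doob's inequality there is a constant $R$ such that $\Omega=\{\sup_{s\le1/2}|U_s|<R-1\}$ has probability at least $1/2$. We add to the kernel of $U$ the bounded symmetric kernel
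$$D(x,dy)=A_1\Theta(y-x)\,\one_{S^R}(x')\,\one_{S^R}(y')\,dy,$$
where the constant $A_1$ is chosen below. By (\ref{Sup}) and Lemma \ref{cyl}, the sum satisfies (\ref{J}), and $D(x,\R^d)\le cA_1$.

Let $|x'|,|y'|<1$ and $\rho=|x-y|$. By symmetry we may assume that $|y-x-\rho e_1|\le4$. We use the lower bound (\ref{duh}) for $P_1$. In its $n$-th term we keep only the jump times $t_1<\dots<t_n<1/2$ and the event $\Omega$. Let $y_i$ be the sum of the first $i$ jumps made by $D$. The $i$-th jump leads from $x+U_{t_i}+y_{i-1}$ to $x+U_{t_i}+y_i$. If all $y_i$ lie in $\R\times S$, then all the indicators in $D$ are equal to $1$. For $0\le\ell\le\rho$ we apply Lemma \ref{paths} with $r=\rho-\ell$, and (\ref{Ulow}) to $U_1-U_{1/2}$. This gives
$$c(A_1)\,p_1(x,y)\ge k_A(\rho)+\sum_{n\ge1}\frac{(A_1/c)^n}{n!}\sup_{0\le\ell\le\rho}F^{\star n}(\rho-\ell)\,k_A(\ell).$$
On the other hand, by (\ref{kA}),
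\begin{align*}
F^{\star n}\star k_2(\rho)&\le\int e^{-|w|}k_A(|w|)\,F^{\star n}((\rho-|w|)_+)\,m(dw)\\
&\le c\sup_{0\le\ell\le\rho}F^{\star n}(\rho-\ell)\,k_A(\ell).
\end{align*}
For a large constant $A_1$ we get $W_2(\rho)\le cp_1(x,y)$. Lemma \ref{model} completes the proof.\qed

{\it Proof of Theorem \ref{T3}.} Here the constants may depend on $q$. Multiplying $q$ by a constant, we assume that $H(1)=1$.

Assume (a). Integrating only over the disc $|w-3/2|<1/2$, we get $F\star F(\rho)\ge F(\rho-1)/c$ for $\rho\ge3/2$. Hence
\begin{equation}\label{shift}
F(\rho-1)\le cF(\rho),\qquad\rho\ge1,
\end{equation}
and so $q(s)\ge e^{-cs}/c$. Let $t$ be in a bounded interval, $h=h(t)$ and $F_h=f\wedge f(h)$. Then $\|F_h\|\le c/t$. We claim that
$$tF_h\star F_h\le cF_h.$$
If $h>1$, then $F_h\approx F$ and this is (a). Let $h\le1$. For $\rho\le4$ we have $F_h\star F_h(\rho)\le2\|F_h\|F_h(\rho/2)\le cF_h(\rho)/t$. For $\rho>4$ we use $F_h\le F+F_h\chi_1$ to get
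$$F_h\star F_h(\rho)\le F\star F(\rho)+2\|F_h\|F(\rho-1)\le cF(\rho)/t.$$

After scaling $t$ to $1$, the role of $F$ is played by $\tilde F(r)=th^\gamma F_h(hr)$. The claim says that $\tilde F\star\tilde F\le c\tilde F$. Also $\tilde F(r)\ge e^{-cr}/c$, so choosing a large constant $\lambda$ in the definition of $k_2$ we get $k_2\le c\tilde F$. Thus $W_2\le c\tilde F$, and Lemma \ref{model} gives $g_t\le ctF_h$. Now Theorem \ref{T1} yields (b). Clearly (b) implies (c), and (c) implies (d).

Assume (c). We choose a symmetric measure $\kappa$ on $\R^{d-1}$ such that balls of radius $b$ have mass at most $cb^{\gamma-1}$, and
$$\kappa(B(0,b))\ge b^{\gamma-1}/c\quad(b>0),\qquad\kappa(B(v,1))\ge1/c\quad(v\in{\rm supp}\,\kappa).$$
For $\gamma=1$ we take $\delta_0$. For $1<\gamma<2$ we take $\varrho\,\one_{S\cup(-S)}\,dz'$ and use (\ref{Sup}), (\ref{Slow}). For $\gamma\ge2$ we take $s^{\gamma-2}ds\,\mu'(d\theta)$, where $\mu'$ is a symmetric Ahlfors regular measure of dimension $\gamma-2$ on the unit sphere of $\R^{d-1}$.

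Add $\nu_\kappa$ to the L\'evy measure of $V$. The resulting process satisfies (\ref{nondeg}), and (\ref{J}) by Lemma \ref{cyl}. Its density is continuous, and that of $V_{1/2}$ is positive. By (c), for $\rho\ge1$,
$$(\nu_\kappa+\nu_\kappa*\nu_\kappa)(B(\rho e_1,4))\le cp_{1/2}(\rho e_1)\le cF(\rho).$$
For $\rho\ge3$, the set $\{\rho-3<z_1<\rho-2,\ |z'|<1/3\}$ has $\nu_\kappa$-measure at least $F(\rho-1)/c$. This proves (\ref{shift}). Therefore, if $\zeta'\in{\rm supp}\,\kappa$, then
$$\nu_\kappa(B(\zeta,4))\ge F(|\zeta|_*+3)/c\ge F(|\zeta|_*)/c.$$
Since $\kappa$ is symmetric, we get
$$cF(\rho)\ge\int F(|z|_*)F(|\rho e_1-z|_*)\,dz_1\,\kappa(dz')\ge F\star F(\rho)/c.$$
In the last step we used that the integrand is nonincreasing in $|z'|$, and the lower bound for $\kappa(B(0,b))$. For $\rho<1$ we have $F\star F(\rho)\le\|F\|F(\rho)$. This proves (a).

If $\gamma=1$ or $\gamma\ge2$, then $dz_1\kappa(dz')$ is homogeneous of degree $\gamma$, and gives mass at most $cr^\gamma$ to balls of radius $r$. So it equals $s^{\gamma-1}ds\,\mu(d\theta)$ with $\mu$ as in (\ref{prod}). Our process then satisfies (\ref{prod}), and the argument uses only (d). The last assertion of the theorem is Lemma \ref{counter} below.\qed

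\section{Tempered stable processes}\label{sE}

We now make the bounds explicit for the usual tempering functions. The constants may depend on $q$.

\begin{corollary}\label{doubling}
Let $q$ be positive and doubling, and assume (\ref{J}) and (\ref{N}). Then for $t<T$ and $r=|x-y|$,
$$p_t(x,y)\le c\,h(t)^{-d}\min\Big(1,\ t\,h(t)^\gamma f(r)+e^{-r^2/(c\,h(t)^2)}\Big).$$
\end{corollary}
\pf Scaling preserves the doubling constant, and $h(Ct)\approx h(t)$. So it suffices to show that $g_1(r)\le cF(r)+ce^{-r^2/c}$ when $H(1)=1$. We have $F\star F(\rho)\le2\|F\|F(\rho/2)\le cF(\rho)$. Also $F\star k_2\le cF$, because $F((\rho-s)_+)\le c(1+s)^cF(\rho)$ and $k_2(s)\le ce^{-s}$. Hence $g_1\le c(k_2+F)$.

For $s\le1$ we have $q(s)\le cs^{-c}q(1)$. Splitting the integral at $|w|=1/\lambda$, we get $\Lambda(\lambda)\le c\lambda^2+cq(1)e^{5L\lambda}$. Let $\lambda_0=\max(1,-(5L)^{-1}\log q(1))$. Then $2\Lambda(\lambda)\le c_1\lambda^2$ on $[1,\lambda_0]$, and we may take $c_1\ge10L$. For $r\le2c_1\lambda_0$ the choice $\lambda=\max(1,r/(2c_1))$ gives $k_2(r)\le ce^{-r^2/(4c_1)}$. For larger $r$,
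$$k_2(r)\le e^{-\lambda_0r/2}\le q(1)e^{-r/4}\le cF(r).$$\qed

For $\gamma=d$ this is the bound of \cite{BKKL}. If the variance is finite, the central limit theorem shows that the Gaussian term is needed. The large time bound of \cite[Theorem 3]{S10} has no such term. It was corrected in \cite{S11}, with a term of the form $e^{-c\rho\log(1+c\rho)}$, $\rho=r/h(t)$.

Next let $q=\one_{(0,1]}$. If $h(t)>1$, then after scaling $F=0$ and $W_A=k_A$. In the original variables $\int(\cosh\lambda u-1)f\,dm\approx e^\lambda\lambda^{-(\gamma+1)/2}$ for $\lambda\ge1$. Up to a factor $e^{O(r)}$, the infimum defining $k_A$ is attained at $\lambda=\log(r/t)+\frac{\gamma+1}2\log\log(r/t)$. By Lemma \ref{model}, for large $t$ and $r\ge ct$,
$$g_t(r)=\Big(\frac tr\Big)^r\Big(\log\frac rt\Big)^{-(\gamma+1)r/2}e^{O(r)}.$$
By Theorems \ref{T1} and \ref{T2}, this is the optimal bound for truncated processes in this range.

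Now let $q$ be bounded and positive, and let $F(s)=e^{-s}G(s)$ with $G$ regularly varying at infinity. Then
\begin{equation}\label{expo}
F(s)\le c(1+e^u)F(\rho)\qquad\text{if }s\ge\rho/4\text{ and }s\ge\rho-u.
\end{equation}
This applies to $s=|w-\rho|$ when $|w|\le|w-\rho|$. The other half of $\Pi$ is treated by reflection. Since $\int e^{s\cos\vartheta}\sigma(d\vartheta)\approx e^s(1+s)^{-(\gamma-1)/2}$, for $R\ge1$ we get
\begin{equation}\label{expoconv}
(F\chi_R)\star F\le c\Big(1+\int_1^RG(s)s^{(\gamma-1)/2}\,ds\Big)F.
\end{equation}
Conversely, $F(|w-\rho|)/F(\rho)\to e^u$ as $\rho\to\infty$. By Fatou's lemma, (a) holds if and only if
\begin{equation}\label{test}
\int_1^\infty G(s)s^{(\gamma-1)/2}\,ds<\infty.
\end{equation}

In particular, if $q(s)=s^ae^{-s^b}$ for large $s$, with $b>0$, then (a) holds exactly when
$$b<1,\qquad\text{or}\qquad b=1\ \text{ and }\ a<\alpha+\frac{\gamma-1}2.$$
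For $b>1$ the inequality (\ref{shift}) fails. For $b<1$ and $|w|\le|w-\rho|$ we have $\rho^b\le|w-\rho|^b+b|w|^b$, so
$$F(|w|)F(|w-\rho|)\le cF(\rho)(1+|w|)^ce^{-(1-b)|w|^b},$$
which gives (a). For $\gamma=d$ we recover the threshold of \cite{KS17}.

It remains to give the counterexample in Theorem \ref{T3}.

\begin{lemma}\label{counter}
Let $1<\gamma<2$. Let $q$ be bounded and positive, with $f(s)=e^{-s}s^{-(\gamma+1)/2}/\log s$ for large $s$. Then {\rm(d)} holds and {\rm(a)} fails.
\end{lemma}
\pf The integral (\ref{test}) diverges, so (a) fails. Let $\nu$ satisfy (\ref{prod}) and (\ref{nondeg}), and assume $H(1)=1$. Put $m_\mu=s^{\gamma-1}ds\,\mu(d\theta)$. By Lemma \ref{polar}, $m_\mu(B(z,r))\le cr^\gamma$. For $N=1,2,4,\dots$ let $\nu_N$ and $\bar\nu_N$ be the restrictions of $\nu$ to $\{N\le|z|<2N\}$ and $\{|z|\ge N\}$. We claim that, with $\eta=\frac14\min(\gamma-1,2-\gamma)$,
\begin{equation}\label{gain}
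\nu_N*\bar\nu_N(B(x,r))\le cN^{-\eta}r^\gamma F(|x|),\qquad r\le1.
\end{equation}

If $|x|<N$, the left side is at most $c\nu_N(\R^d)r^\gamma f(N)$, which suffices. Let $|x|\ge N$, and let $\vartheta$ be the angle between $\theta$ and $x$. Suppose that $N\le s<2N$, $z\in B(x-s\theta,r)$ and $|z|\ge N$. Then $|x|/4\le|z|\le4|x|$ and $|z|\ge|x|-s\cos\vartheta-1$. By (\ref{expo}), the left side of (\ref{gain}) is at most
$$cF(|x|)\,N^{(\gamma-3)/2}\int_\Sp e^{-N\vartheta^2/c}\,I(\theta)\,\mu(d\theta),$$
where
$$I(\theta)=\int_N^{2N}m_\mu\big(B(x-s\theta,r)\setminus B(0,N)\big)\,ds\le cNr^\gamma.$$
This estimate of $I$ suffices for bounded $N$, for $\vartheta\le N^{-3/4}$ and for $\vartheta\ge N^{-1/4}$.

In the remaining range we use $I(\theta)\le2r\,m_\mu(\mathcal T)$, where $\mathcal T$ is the union of the sets in the definition of $I(\theta)$. The distance of a point $z\in\mathcal T$ from the line $\R\theta$ differs by less than $r$ from $|x|\sin\vartheta\ge2$. Hence the angle between $z$ and this line is at least $\vartheta/c$, and each ray from the origin meets $\mathcal T$ in a set of length at most $cr/\vartheta$. The component of $z$ orthogonal to $x$ has length at most $3N\vartheta$. So the directions of these rays lie in two caps of radius $cN\vartheta/|x|$. Therefore
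$$I(\theta)\le c\,\frac{r^2}{\vartheta}(N\vartheta)^{\gamma-1}\le cr^\gamma N^{1-(2-\gamma)/4}.$$
Since $\int e^{-N\vartheta^2/c}\mu(d\theta)\le cN^{-(\gamma-1)/2}$, we obtain (\ref{gain}).

We now regard $P_t$ and $\tilde P^\varepsilon_t$ as measures. Sorting the paths by their second largest jump, we get from the Mecke formula
$$P_t\le\tilde P_t^1+t\,\bar\nu_1*\tilde P_t^1+t^2\sum_N\nu_N*\bar\nu_N*\tilde P^{2N}_t.$$
The first term satisfies (\ref{old}). Indeed, we may apply to it the implication from (a) to (b) with the tempering function $e^{-s}$, which satisfies (\ref{test}) and is at most $cq(s)$.

For the other terms let $t<1$ and $\varepsilon=t^{1/\alpha}$. By (\ref{dav}), $\tilde p^\varepsilon_t(z)\le c\varepsilon^{-d}e^{-2|z|/\varepsilon}$. Also $F(|x-z|)\le ce^{3|z|/2}F(|x|)$. Covering $\R^d$ by balls of radius $\varepsilon$ and using (\ref{gain}), we get
$$\nu_N*\bar\nu_N*\tilde p^\varepsilon_t(x)\le cN^{-\eta}\varepsilon^{\gamma-d}F(|x|),\qquad
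\bar\nu_1*\tilde p^\varepsilon_t(x)\le c\varepsilon^{\gamma-d}F(|x|).$$
By Lemma \ref{polar} and (\ref{expoconv}),
$$t\int_{\varepsilon\le|z|<2N}F(|x-z|)\,\nu(dz)\le c(1+\log\log4N)F(|x|).$$
So the compound Poisson series of the jumps with $\varepsilon\le|z|<2N$ multiplies these bounds by at most $c(\log4N)^c$. The sum of $N^{-\eta}(\log4N)^c$ over dyadic $N$ is finite. Hence the remaining terms have a total density of at most $ct\varepsilon^{\gamma-d}f(|x|)$. Together with $p_t\le ct^{-d/\alpha}$ this proves (\ref{old}).\qed

\end{document}
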